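\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\STAB}{STAB}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rX}{\mathsf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gr\"obner Bases of Polytopes Cut Out by Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope whose facet normals are roots of type $\rA$ has a regular, unimodular, flag triangulation, and so its toric ideal has a quadratic Gr\"obner basis. In type $\rB$ a regular unimodular triangulation is known to exist, and the toric ideal is generated by quadrics. We decide whether the full type $\rA$ theorem extends to type $\rB$, and the answer is no.

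First we produce a polytope of type $\rB$ with no flag lattice triangulation, regular or not. Next we prove that for every $d$ there is a polytope of type $\rB$ whose toric ideal has no Gr\"obner basis of degree at most $d$. Both results also hold in types $\rC$ and $\rD$. The proofs glue together order polytopes of posets, and use Ramsey theory to show that no single monomial order can suit all the corresponding distributive lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $e_1,\dots,e_N$ be the standard basis of $\RR^N$, and write $[n]=\{1,\dots,n\}$. In suitable coordinates, the classical root systems are
\begin{align*}
\rA_N&=\{\pm e_i,\ e_i-e_j\}, & \rB_N&=\{\pm e_i,\ \pm e_i\pm e_j\},\\
\rC_N&=\{\pm 2e_i,\ \pm e_i\pm e_j\}, & \rD_N&=\{\pm e_i\pm e_j\},
\end{align*}
where $i\ne j$. A \emph{lattice point} is a point having integer inner product with every root. So the lattice is $\ZZ^N$ in types $\rA$ and $\rB$, and it is $\ZZ^N\cup(\ZZ+\frac12)^N$ in types $\rC$ and $\rD$. A full-dimensional polytope is \emph{cut out} by a root system if each of its facets is orthogonal to a root. If, in addition, its vertices are lattice points, then we call it a \emph{polytope of type} $\rA$, $\rB$, $\rC$ or $\rD$.

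All triangulations in this paper have lattice points as vertices. A triangulation is \emph{flag} if any set of vertices which are pairwise joined by edges spans a simplex. It is \emph{quadratic} if it is regular, unimodular, and flag. A quadratic triangulation of $P$ yields a quadratic Gr\"obner basis for the toric ideal $I_P$; see~\cite[Chapter 8]{Sturmfels}.

Bruns, Gubeladze, and Trung~\cite{BGT} proved that every polytope of type $\rA$ has a quadratic triangulation, and these triangulations were studied in depth by Lam and Postnikov~\cite{LP}. Payne~\cite{Payne} took up the other classical types. His main theorem asserts that these polytopes are normal and Koszul, which are the usual consequences of a quadratic triangulation, and he raised the question of whether triangulations are available. (We make no use of that theorem.) Haase, Paffenholz, Piechnik, and Santos~\cite{HPPS} then constructed a regular unimodular triangulation of every polytope of type $\rB$. They obtain flagness only in type $\rA$, so in type $\rB$ the degree of their Gr\"obner basis is bounded only in terms of the dimension. As far as we know, it has remained undecided whether polytopes of type $\rB$ have quadratic triangulations, or even Gr\"obner bases of some fixed degree. We settle both points.

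\begin{thm}\label{thm:main}
Let $\rX$ be one of $\rB$, $\rC$, $\rD$.
\begin{enumerate}
\item[(a)] There is a polytope of type $\rX$ which has no flag triangulation.
\item[(b)] For every $d$ there is a polytope $P$ of type $\rX$ such that, for every monomial order, each Gr\"obner basis of $I_P$ contains an element of degree greater than $d$.
\end{enumerate}
\end{thm}

Thus $\rA$ is the only classical type with a uniform bound on Gr\"obner degrees. The contrast is sharpest in type $\rB$, where every $I_P$ is generated by quadrics (Proposition~\ref{prop:quadrics}). Quadratically generated toric ideals without quadratic Gr\"obner bases go back to Ohsugi and Hibi~\cite{OH}, and the Fano matroid was recently shown to have no quadratic Gr\"obner basis~\cite{BCLLM,DFMR}. Our proof is an existence proof, and the dimensions it gives are enormous.

Our starting point is the method used by Davis and Sagan~\cite{DS} for pattern-avoiding Birkhoff polytopes, which descends from work of Stanley~\cite{Stanley} and Hibi~\cite{Hibi}. One gives the vertices of a $0/1$-polytope the structure of a distributive lattice in such a way that
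\begin{equation}\label{eq:hibi}
u+v=(u\wedge v)+(u\vee v).
\end{equation}
These relations form a Gr\"obner basis, and the chains of the lattice form a quadratic triangulation. In type $\rB$ the method applies inside every unit cube. But different cubes can impose different lattice structures on a common face, and we show that this conflict can be made as bad as one likes.

Here is how the paper is arranged. Section~\ref{sec:pre} fixes notation and describes the local structure in type $\rB$. In Section~\ref{sec:glue} we show how to glue a large family of stable set polytopes into the boundary of a single polytope of type $\rB$, $\rC$ or $\rD$. Section~\ref{sec:ramsey} applies the Ne\v set\v ril--R\"odl theorem to this family. That proves part (a), and it reduces part (b) to a statement about highly symmetric monomial orders. These orders are analyzed in Section~\ref{sec:invariant}. Finally, in Section~\ref{sec:degree} we exhibit a distributive lattice on which each of them fails.

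\section{Preliminaries}\label{sec:pre}

We begin with the language needed for Gr\"obner bases, and then turn to the polytopes which will serve as building blocks.

\subsection{Fibers and Degrees}

For a set $\mathcal A$, let $\ZZ[\mathcal A]$ be the free abelian group with basis $[v]$, $v\in\mathcal A$. Now let $\mathcal A$ be the set of lattice points of a polytope $P$. The ideal $I_P$ lives in a polynomial ring with one variable for each $v\in\mathcal A$. We write monomials additively, as elements $[v_1]+\dots+[v_k]$ of $\ZZ[\mathcal A]$, and call the $v_i$ the \emph{factors}. Two monomials are in the same \emph{fiber} if they have the same degree $k$ and the same sum $v_1+\dots+v_k$. The ideal $I_P$ is spanned by the binomials formed from two monomials in one fiber.

By an \emph{order} on an abelian group we mean a total order compatible with addition. Every monomial order extends uniquely to an order on $\ZZ[\mathcal A]$. A monomial is \emph{standard} if it is the least element of its fiber.

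\begin{defn}
An order on $\ZZ[\mathcal A]$ has \emph{degree at most $d$} if every nonstandard monomial has a nonstandard divisor of degree at most $d$.
\end{defn}

The initial ideal of $I_P$ is spanned by the nonstandard monomials. So a monomial order has degree at most $d$ exactly when it gives a Gr\"obner basis all of whose elements have degree at most $d$. If the factors of a monomial lie in a face of $P$, then so do the factors of everything in its fiber. Hence an order of degree at most $d$ restricts to an order of degree at most $d$ on each face. Likewise, a triangulation restricts to a triangulation of each face.

\subsection{Order Polytopes and Stable Sets}

Suppose a polytope is defined inside $[0,1]^n$ by inequalities of the form $t_i\le t_j$. Each of its points is a convex combination of the indicator vectors of its level sets, so it has $0/1$ vertices. These form a distributive lattice under coordinatewise minimum and maximum, and~\eqref{eq:hibi} holds. The basic example is the \emph{order polytope} $\OO(R)$ of a poset $R$, whose vertices are the indicator vectors of the order ideals of $R$~\cite{Stanley}.

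A set of vertices of a graph $A$ is \emph{stable} if it contains no edge, and $\STAB(A)$ is the convex hull of the indicator vectors of the stable sets. If $A$ is bipartite then
\begin{equation}\label{eq:stab}
\STAB(A)=\{t \mid 0\le t_v\le 1 \text{ for all } v,\ \ t_u+t_v\le1 \text{ for all edges } uv\},
\end{equation}
since replacing $t_v$ by $1-t_v$ on one color class puts the right side in the form just discussed.

Following Herzog and Hibi~\cite{HH}, we attach a bipartite graph $A(R)$ to a poset $R$ with $n$ elements. It has two vertices $r^+,r^-$ for each $r\in R$, and an edge joining $r^+$ to $q^-$ whenever $q\le r$. Its stable sets of size $n$ are the sets
\[
\{r^+\mid r\in I\}\cup\{r^-\mid r\notin I\},
\]
where $I$ is an order ideal. No stable set is larger, so $\OO(R)$ is a face of $\STAB(A(R))$.

An \emph{ordered bipartite graph} is a bipartite graph with a total order on its vertices. No bipartition is specified. An \emph{embedding} is an increasing injection which preserves both edges and nonedges.

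\begin{defn}
An \emph{encoding} of $R$ consists of a bijection $R\to[n]$ together with a bijection $\{r^+,r^-\}\to\{0,1\}$ for each $r\in R$.
\end{defn}

An encoding identifies the vertices of $A(R)$ with $[n]\times\{0,1\}$. Using lexicographic order, this makes $A(R)$ an ordered bipartite graph. It also turns each order ideal into a word in $\{0,1\}^n$, in which the digit meaning ``$r\in I$'' has been chosen separately for each $r$.

\subsection{The Local Structure in Type $\rB$}

The next result is contained in Payne's statement, and the idea of cutting into unit cubes is that of~\cite{HPPS}. We give a direct proof because it shows where distributive lattices enter.

\begin{prop}\label{prop:quadrics}
If $P$ is a polytope of type $\rB$, then $I_P$ is generated by quadrics.
\end{prop}

\begin{proof}
The facet inequalities of $P$ have the forms $\pm x_i\le c$ and $\pm x_i\pm x_j\le c$ with $c\in\ZZ$. Let $m\in P\cap\frac12\ZZ^N$ and let $S$ be its set of nonintegral coordinates. Choose a vertex $w$ of the smallest face containing $m$. Let $\eps_i=\pm1$ be the sign of $w_i-m_i$ for $i\in S$, and let $\eps_i=0$ otherwise. An inequality which is tight at $m$ involves either zero or two coordinates of $S$. Its normal is orthogonal to $w-m$, and therefore to $\eps$. Any other inequality involving $k$ coordinates of $S$ has slack at least $k/2$ at $m$. So $m\pm\eps/2$ are lattice points of $P$.

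If two factors $u,v$ of a monomial differ by at least $2$ in some coordinate, replace them by $m\pm\eps/2$ where $m=(u+v)/2$. This lowers the sum of the squared lengths of the factors. Eventually all factors are vertices of the face $F$ of the unit cubical tiling whose relative interior contains their average. This face depends only on the fiber.

Now let $m$ be the center of $F$. Since $P$ meets the relative interior of $F$, each facet inequality either holds on all of $F$, or involves two free coordinates of $F$ and is tight at $m$. In particular $m\in P$, so $\eps$ is defined. In the coordinates $t_i=\frac12+\eps_i(x_i-m_i)$ on $F$, the inequalities of the second kind read $t_i\le t_j$. So the lattice points of $P\cap F$ form a distributive lattice satisfying~\eqref{eq:hibi}. Repeated use of that relation turns the factors into a weakly increasing sequence of $0/1$ vectors, and such a sequence is determined by its length and its sum. Thus each fiber is connected by quadratic moves.
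\end{proof}

To see the difficulty in going further, consider the polytope given by
\[
0\le x_1,x_2\le1,\qquad y\le x_1,\quad y\le x_2,\qquad -y\le x_1,\quad -y\le 1-x_2.
\]
It is the union of two pyramids over the square $y=0$. The chains of the upper lattice use the diagonal $x_1=x_2$ of this square, while those of the lower lattice use the other diagonal. In so small an example the conflict is easily repaired. The next section uses coordinates like $y$ to create a great many conflicts at once.

\section{Gluing Stable Set Polytopes}\label{sec:glue}

The following notion records which polytopes are to be glued.

\begin{defn}
A \emph{framed graph} is a finite graph $G$ together with a symmetric relation on pairs of distinct vertices, called \emph{compatibility}, satisfying two conditions. First, adjacent vertices are compatible. Second, if $K$ is a \emph{window}, meaning a set of pairwise compatible vertices, then the induced subgraph $G[K]$ is bipartite.
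\end{defn}

The graph $G$ itself need not be bipartite. A bipartite graph is regarded as a framed graph by making all pairs compatible.

\begin{thm}\label{thm:glue}
Let $G$ be a framed graph and let $\rX$ be one of $\rB$, $\rC$, $\rD$. There are a polytope $P$ of type $\rX$ and a linear map $\iota$ from $\RR^{V(G)}$ to the ambient space of $P$ with the following property. For every window $K$, the map $\iota$ carries $\STAB(G[K])$ isomorphically onto a face of $P$, and the stable sets correspond exactly to the lattice points of that face.
\end{thm}

Here a vector indexed by $K$ is extended by zeros to all of $V(G)$.

\subsection{Type $\rB$}

A \emph{half-edge at $v$} is a pair $h=(v,f)$ where $f$ is an edge containing $v$. Two half-edges are \emph{rivals} if their vertices are distinct and incompatible. We use the following coordinates.
\begin{itemize}
\item For each vertex $v$ there is a coordinate $x_v$.
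\item For each half-edge $h$ at $v$, list its rivals as $h_1,\dots,h_k$. There are coordinates $x_h^1,\dots,x_h^k$. We put $x_h^0=x_v$ and $x_h^*=x_h^k$, and say that all of these \emph{belong to} $v$.
\item For each unordered pair of rivals there is one coordinate $y_{hh'}$, and we put $y_{h'h}=-y_{hh'}$.
\end{itemize}
Let $P$ be defined by
\begin{align}
&0\le x\le1 &&\text{for every $x$-coordinate},\label{eq:P1}\\
&y_{hh_i}\le x_h^{i-1},\quad y_{hh_i}\le x_h^{i} &&\text{for every half-edge $h$ and rival $h_i$},\label{eq:P2}\\
&x_h^*+x_{h'}^*\le1 &&\text{whenever $h,h'$ are the two halves of an edge}.\label{eq:P3}
\end{align}
Each $y$-coordinate lies in $[-1,1]$, so $P$ is bounded. The point with all $x=\frac14$ and all $y=0$ is interior, and all normals are roots of type $\rB$.

\begin{proof}[Proof of Theorem~\ref{thm:glue} in type $\rB$]
We first show that $P$ has integer vertices. For each pair of rivals choose a \emph{winner} $h$, and impose $y_{hh'}\ge0$. This defines a \emph{cell} of $P$. The cells cover $P$, so it suffices to show that each cell has integer vertices.

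In a cell, the inequalities~\eqref{eq:P2} for the losers are redundant. So the cell is described by the $x$-coordinates and the winning $y_{hh'}$, all confined to $[0,1]$, subject to~\eqref{eq:P3} and the remaining inequalities~\eqref{eq:P2}. Form a graph $\Gamma$ on these coordinates with one link for each of these two-variable inequalities, and call the links from~\eqref{eq:P3} \emph{negative}. Then $\Gamma$ is obtained from $G$ by subdividing each edge into a path with exactly one negative link, and then deleting the vertices $y_{hh'}$ for which $h$ loses.

A cycle of $\Gamma$ therefore comes from a cycle of $G$ whose half-edges defeat all their rivals. No two of these half-edges can be rivals, so the vertices of this cycle form a window, and the cycle has even length. Thus every cycle of $\Gamma$ has an even number of negative links. It follows that $\Gamma$ can be $2$-colored so that the negative links are precisely those joining different colors. Replace $t$ by $1-t$ for each coordinate $t$ of one color. All two-variable inequalities then take the form $t\le t'$, so the cell has integer vertices.

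Define $\iota(t)$ by setting every $x$-coordinate belonging to $v$ equal to $t_v$, and setting $y_{hh'}=t_v-t_{v'}$ when $h$ is at $v$ and $h'$ is at $v'$. Given a window $K$, let $F$ be the face of $P$ on which
\begin{enumerate}
\item[(i)] every $x$-coordinate belonging to a vertex outside $K$ is $0$, and
\item[(ii)] equality holds in~\eqref{eq:P2} for every half-edge $h$ at a vertex of $K$.
\end{enumerate}
Take a point of $F$ and let $t_v=x_v$. By (i) and (ii), all $x$-coordinates belonging to $v$ equal $t_v$. Consider rivals $h,h'$ at $v,v'$. If $v\in K$, then $v'\notin K$ and $y_{hh'}=t_v$ by (ii). If neither vertex is in $K$, then~\eqref{eq:P2} gives $\pm y_{hh'}\le0$. So in all cases the point is $\iota(t)$.

Conversely, if $t$ is supported on $K$, then $\iota(t)$ satisfies (i) and (ii), and it lies in $P$ exactly when $t$ satisfies~\eqref{eq:stab} for $G[K]$. Finally, $\iota(t)$ is integral if and only if $t$ is.
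\end{proof}

\subsection{Types $\rC$ and $\rD$}

These two root systems have the same lattice and $\rD_N\subseteq\rC_N$, so one construction serves for both.

\begin{proof}[Proof of Theorem~\ref{thm:glue} in types $\rC$ and $\rD$]
Add two coordinates $z,z'$. Define $P'$ by~\eqref{eq:P2}, \eqref{eq:P3}, and
\[
-z\le z'\le z,\qquad z\le x\le 1-z \quad\text{for every $x$-coordinate}.
\]
All normals are now roots of type $\rD$. The polytope is bounded, and the point with $z=\frac14$, all $x=\frac38$, and all other coordinates $0$ is interior. The face $z=0$ is a copy of $P$ with the same lattice points. So we only need to check that the vertices of $P'$ are lattice points.

Cover $P'$ by regions, choosing for each pair of rivals one of
\[
y_{hh'}\ge z,\qquad y_{h'h}\ge z,\qquad |y_{hh'}|\le z.
\]
Call the $x$-coordinates and the signed $y$-coordinates of the first two kinds \emph{active}. The slice $z=0$ of a region is a face $Q$ of a cell of $P$, so it has integer vertices. The inequalities~\eqref{eq:P2} whose left side is not active are redundant on the region. Hence the region consists of the points with $0\le z\le\frac12$ whose active part is $(1-2z)q+z\one$ for some $q\in Q$, and whose remaining coordinates, other than $z$, lie in $[-z,z]$. Here $\one$ is the all-ones vector. So the region is the convex hull of $Q$ and its slice $z=\frac12$. That slice is a cube whose vertices have all coordinates $\pm\frac12$, and these are lattice points.
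\end{proof}

\section{Ramsey Theory}\label{sec:ramsey}

We now choose $G$ so large that any triangulation or monomial order must behave uniformly on some big window. A \emph{free amalgam} of two relational structures is formed by gluing them along a common induced substructure and adding no further relations. A \emph{copy} of an ordered structure is an induced substructure isomorphic to it, order included.

\begin{thm}[Ne\v set\v ril and R\"odl~\cite{NR1,NR2}]
Let $\mathcal K$ be a class of finite structures, in a finite relational language, which is closed under isomorphisms, induced substructures, and free amalgams. Let $A$ and $U$ be members of $\mathcal K$ equipped with total orders, and let $r\ge1$. Then there is a totally ordered member $G$ of $\mathcal K$ such that every $r$-coloring of the copies of $A$ in $G$ is constant on the copies lying inside some copy of $U$. \qed
\end{thm}

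Framed graphs form such a class, because a window of a free amalgam lies in one of the two pieces. Applying the theorem once for each isomorphism type of induced subgraph of $U$ gives the form we need.

\begin{cor}\label{cor:ramsey}
Let $U$ be an ordered bipartite graph and let $r\ge1$. There is a totally ordered framed graph $G$ with the following property. Whenever the windows of $G$ are colored with $r$ colors, there is a window $K$ with $G[K]\cong U$ such that subsets of $K$ inducing isomorphic ordered graphs have the same color. \qed
\end{cor}

\subsection{Flag Triangulations}

Let $R$ be the poset on $[4]$ in which each of $1,2$ is below each of $3,4$. Its lattice of order ideals consists of two diamonds sharing an element, and these give two square faces of $\OO(R)$:
\[
\{\emptyset,\ 1,\ 2,\ 12\}\qquad\text{and}\qquad\{12,\ 123,\ 124,\ 1234\}.
\]
Call the diagonals $\{1,2\}$ and $\{123,124\}$ \emph{bad}. They join the two incomparable pairs of the lattice.

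\begin{lemma}\label{lem:bad}
No flag triangulation of $\OO(R)$ contains both bad diagonals.
\end{lemma}

\begin{proof}
The segment from $1$ to $1234$ is the face $t_1=1$, $t_2=t_3=t_4$, and the segment from $\emptyset$ to $123$ is the face $t_4=0$, $t_1=t_2=t_3$. By symmetry, $\{2,1234\}$ and $\{\emptyset,124\}$ are also edges of $\OO(R)$. A flag triangulation with both bad diagonals would thus contain the triangles $\{1,2,1234\}$ and $\{\emptyset,123,124\}$. This is impossible, since both have barycenter $\frac13(2,2,1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Consider the $16$ encodings of $R$ in which the bijection $R\to[4]$ is the identity. Let $U$ be the disjoint union of the resulting ordered graphs $A(R)$, placed one after another. Take $G$ from Corollary~\ref{cor:ramsey} with $r=2$, take $P$ from Theorem~\ref{thm:glue}, and fix a triangulation of $P$.

Let $A_1$ be the ordered graph on $[6]$ with edges $12$ and $34$, and let $A_2$ be the one with edges $34$ and $56$. If a window induces $A_1$ or $A_2$, then its four stable sets of size $4$ span a square face of $P$. Color the window according to whether the diagonal used by the triangulation passes through the stable set containing the smaller endpoints of both edges. Color all other windows arbitrarily, and let $K$ be the window supplied by the corollary.

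In $A(R)$, the first square uses the vertices $1^\pm,2^\pm,3^-,4^-$, and these induce $A_1$ in all $16$ encodings. The second uses $1^+,2^+,3^\pm,4^\pm$, and these induce $A_2$. Inside $K$ all copies of $A_1$ have one color. So interchanging the order of $2^+$ and $2^-$ changes whether the bad diagonal of the first square is used. In the same way, interchanging $4^+$ and $4^-$ changes whether the bad diagonal of the second square is used. Neither interchange affects the other square. Hence both bad diagonals are used in one of the $16$ faces, and the triangulation is not flag by Lemma~\ref{lem:bad}.
\end{proof}

\begin{question}
What is the least dimension of a polytope of type $\rB$ with no flag triangulation?
\end{question}

\subsection{Universal Orders}

For part (b) a single bad face will not do, and we use the following plan.
\begin{enumerate}
\item From a degree bound $d$ we extract one order, of degree at most $d$, which is defined consistently on all ordered bipartite graphs.
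\item We show that such an order cannot detect the edges of the graph.
\item In Section~\ref{sec:invariant} we show that it has two dominant coordinates.
\item In Section~\ref{sec:degree} we choose the edges so as to defeat it.
\end{enumerate}

For an ordered bipartite graph $A$, let $\Lambda(A)$ be the free abelian group on its stable sets, that is, on the lattice points of $\STAB(A)$. An embedding $A\to A'$ induces an injection $\Lambda(A)\to\Lambda(A')$.

\begin{defn}
A \emph{universal order} is a choice of an order on $\Lambda(A)$ for every ordered bipartite graph $A$, such that all maps induced by embeddings preserve order. It has \emph{degree at most $d$} if each of these orders does.
\end{defn}

The passage from Ramsey's property to such a limit object is a standard compactness argument; compare the canonical functions of~\cite{BP}.

\begin{prop}\label{prop:universal}
Let $\rX$ be one of $\rB$, $\rC$, $\rD$. If every polytope of type $\rX$ has a monomial order of degree at most $d$, then there is a universal order of degree at most $d$.
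\end{prop}

\begin{proof}
Write $\|\rho\|$ for the sum of the absolute values of the coefficients of $\rho$. Fix $k$, and let $U_k$ be a disjoint union, one after another, of all the ordered bipartite graphs with at most $k$ vertices, up to isomorphism. Let $r$ exceed the number of pairs consisting of such a graph $A$ and an assignment of signs in $\{+,0,-\}$ to the elements $\rho\in\Lambda(A)$ with $\|\rho\|\le k$. Take $G$ from Corollary~\ref{cor:ramsey} for $U_k$ and $r$. Take $P$ from Theorem~\ref{thm:glue}, together with a monomial order of degree at most $d$.

For each window $W$ we obtain an order on $\Lambda(G[W])$ of degree at most $d$, and these orders agree under inclusion of windows. If $|W|\le k$, color $W$ by its isomorphism type $A$ and the signs of all $\rho\in\Lambda(A)$ with $\|\rho\|\le k$. Give the larger windows one extra color. The corollary provides a copy of $U_k$ in which these signs depend only on $A$ and $\rho$. Call them $s_k(A,\rho)$.

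There are countably many pairs $(A,\rho)$ up to isomorphism. So along some subsequence of $k$, every $s_k(A,\rho)$ is eventually constant. We claim that the limits define the desired universal order. Indeed, consider one instance of an order axiom, or the preservation of one sign by one embedding, or the degree condition for one monomial. Each of these involves only finitely many pairs $(A,\rho)$, since fibers are finite, and each holds for $s_k$ once $k$ is large.
\end{proof}

\begin{lemma}\label{lem:edges}
Fix a universal order. Let $A$ be an ordered bipartite graph and let $A^0$ be the edgeless graph on the same ordered vertex set. Then the inclusion $\Lambda(A)\subseteq\Lambda(A^0)$ preserves order.
\end{lemma}

\begin{proof}
It is enough to compare $A$ with the graph $A'$ obtained by deleting the edges at one vertex $v$. Form a third graph by replacing $v$ with three consecutive, pairwise nonadjacent vertices $v_1<v_2<v_3$, where $v_1$ and $v_3$ have the neighbors of $v$, and $v_2$ is isolated. This graph is bipartite.

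Take $0\ne\rho\in\Lambda(A)$, and let $\rho_i$ be the result of substituting $v_i$ for $v$. Then $\rho_1$ and $\rho_3$ have the sign of $\rho$ in $\Lambda(A)$, while $\rho_2$ has the sign of $\rho$ in $\Lambda(A')$. Let $W$ be the set of vertices of $A$ other than $v$ and its neighbors. The terms of $\rho$ not containing $v$ cancel in $\rho_2-\rho_1$, so this difference involves only $W\cup\{v_1,v_2\}$. Similarly $\rho_3-\rho_2$ involves only $W\cup\{v_2,v_3\}$. These two sets induce isomorphic ordered graphs, and the isomorphism takes the first difference to the second. So the two differences have the same sign. Thus $\rho_2$ lies weakly between $\rho_1$ and $\rho_3$, and it shares their sign.
\end{proof}

\section{Invariant Orders}\label{sec:invariant}

Let $\Lambda_n=\ZZ[\QQ^n]$, which we also regard as a tensor product of $n$ copies of $\ZZ[\QQ]$. Elements of $\QQ^n$ are \emph{words}, and their $n$ positions are \emph{slots}.

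\begin{defn}
An order on $\Lambda_n$ is \emph{invariant} if it is preserved whenever an increasing bijection $\QQ\to\QQ$ is applied in one slot.
\end{defn}

Any increasing bijection between finite subsets of $\QQ$ extends to all of $\QQ$. So an inequality in an invariant order survives every change of entries which preserves their relative order within each slot. We will use this constantly.

An encoding of an $n$-element poset $R$ turns order ideals into words. In this way an order on $\Lambda_n$ induces an order for $\OO(R)$.

\begin{prop}\label{prop:invariant}
Suppose there is a universal order of degree at most $d$. Then for every $n$ there is an invariant order on $\Lambda_n$ which induces an order of degree at most $d$ for every encoding of every $n$-element poset.
\end{prop}

\begin{proof}
Order $[n]\times\QQ$ lexicographically, regard it as an edgeless graph, and identify a word $y$ with the stable set $\{(u,y_u)\mid u\in[n]\}$. An element of $\Lambda_n$ lies in $\Lambda(A)$ for some finite induced subgraph $A$, and we give it the sign that it has there. Since embeddings preserve order, this is a well-defined invariant order. For an encoded poset $R$, Lemma~\ref{lem:edges} shows that the induced order for $\OO(R)$ is the restriction of the order on $\Lambda(A(R))$. As $\OO(R)$ is a face of $\STAB(A(R))$, it has degree at most $d$.
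\end{proof}

\subsection{Squares and Magnitudes}

Let $p,x$ be words with $p_u<x_u$ for all $u$. The \emph{box} of $p$ and $x$ is $\prod_u\{p_u,x_u\}$, and the \emph{unit box} is $\{0,1\}^n$. A \emph{relation} on a box is an element $\sum c_y[y]$ supported on the box with $\sum c_y=0$ and $\sum c_yy=0$. A \emph{square} of the box is a tensor whose factor is $[x_u]-[p_u]$ in two slots, called its \emph{directions}, and is $[p_u]$ or $[x_u]$ in each other slot. The squares are the relations~\eqref{eq:hibi} coming from the diamonds of a Boolean lattice.

\begin{lemma}\label{lem:squares}
Every relation on a box is an integer combination of squares. Moreover, suppose a relation on the unit box involves no word $y$ with $y_s=y_t=1$, where $s\ne t$. Then it is an integer combination of squares each of which lies in $\{y_s=0\}$ or in $\{y_t=0\}$.
\end{lemma}

\begin{proof}
We may work in the unit box. If $y$ has ones in two slots $u,v$, then the square $[y]-[y-e_u]-[y-e_v]+[y-e_u-e_v]$ lets us replace $[y]$ by words with fewer ones, all having zeros wherever $y$ does. Continuing, we reach a relation on the affinely independent words $0,e_1,\dots,e_n$, and this must vanish.
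\end{proof}

Now fix an invariant order. Write $a\preceq b$ if $|a|\le k|b|$ for some positive integer $k$. Write $a\prec b$ if $b\preceq a$ fails, and $a\approx b$ if both $a\preceq b$ and $b\preceq a$. The $\approx$-classes, or \emph{magnitudes}, are totally ordered. The elements $a$ with $a\preceq b$ form a subgroup, and so do those with $a\prec b$ when $b\ne0$. If $a\prec b$, then $a+b$ has the same sign and magnitude as $b$.

\begin{lemma}\label{lem:rising}
Fix a slot $u$ and a nonzero tensor $\gamma$ in the other slots. For $p<q$, let $\delta(p,q)$ be the product of $\gamma$ with the factor $[q]-[p]$ in slot $u$. Then either
\begin{enumerate}
\item[(R)] $\delta(p,q)\prec\delta(q,r)$ for all $p<q<r$, or
\item[(F)] $\delta(q,r)\prec\delta(p,q)$ for all $p<q<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance, all $\delta(p,q)$ have the same sign, and the comparison between $|\delta(p,q)|$ and $|\delta(q,r)|$ is the same for all $p<q<r$. Suppose the second is larger. Cut the interval from $q$ to $r$ into $k$ pieces. The corresponding terms increase in absolute value from left to right, starting above $|\delta(p,q)|$, and they add up to $\delta(q,r)$. So $k|\delta(p,q)|<|\delta(q,r)|$ for every $k$, which is (R). The other case is symmetric.
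\end{proof}

\subsection{Two Dominant Slots}

The next theorem is in the spirit of the lexicographic Ramsey theorem of Fishburn and Graham~\cite{FG}, though we prove it directly.

\begin{thm}\label{thm:dominant}
Let $n\ge2$ and fix an invariant order on $\Lambda_n$. There are distinct slots $s,t$, digits $\alpha,\beta\in\{0,1\}$, and a sign $\eps$ with the following property. Call a word $y$ of the unit box \emph{marked} if $(y_s,y_t)=(\alpha,\beta)$. Then every relation on the unit box which involves exactly one marked word, with coefficient $1$, has sign $\eps$.
\end{thm}

\begin{proof}
Let $\sigma$ be a square of the unit box of largest absolute value, with directions $i,j$. The reflection $y_u\mapsto1-y_u$ transports our order to another invariant order, permutes the squares of the unit box up to sign, and interchanges (R) and (F) in slot $u$. It is enough to prove the theorem for a reflected order. So we may assume that $\sigma$ has the factor $[1]$ in every slot other than $i,j$, and that case (R) holds when $\sigma$ is viewed as $\delta(0,1)$ in either slot $i$ or slot $j$. We will find $s,t$ with $\alpha=\beta=1$.

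For any box, let $\sigma(p,x)$ be the square with factor $[x_u]-[p_u]$ for $u=i,j$ and factor $[x_u]$ otherwise. By invariance it is a largest square of that box. By (R) its magnitude does not depend on $p$, so we denote it by $\mu(x)$. We record three facts.
\begin{enumerate}
\item[(i)] Every relation on the box of $p$ and $x$ has magnitude at most $\mu(x)$. This follows from Lemma~\ref{lem:squares}.
\item[(ii)] Raising one entry of $x$ weakly increases $\mu(x)$, and strictly so in slots $i$ and $j$. For $i$ and $j$ this is (R). For another slot $u$, take $p_u$ to be the old value of $x_u$ and use (i).
\item[(iii)] The comparison between $\mu(x)$ and $\mu(x')$ depends only on the signs of the differences $x_u-x'_u$. To see this, choose a common $p$ below both words and use invariance.
\end{enumerate}

Put $\mu_u=\mu(\one-\frac12e_u)$. Choose distinct $s,t$ so that $\mu_s\preceq\mu_t\preceq\mu_u$ for all $u\ne s,t$. Both $\mu_i$ and $\mu_j$ are less than $\mu(\one)$ by (ii), so $\mu_t\prec\mu(\one)$. By (iii), raising the entry in slot $t$ always strictly increases $\mu$. Also by (iii), the inequality $\mu_t\preceq\mu_u$ says that $\mu$ does not decrease if we raise the entry in slot $t$ while lowering the one in slot $u$. By (ii), the same is true if the latter entry is raised or left alone.

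Now let $x$ be any word with $x_s=x_t=1$. We can move from $\one-\frac12e_t$ to $x$ in $n-1$ steps, each of which raises the entry in slot $t$ slightly. In the first $n-2$ steps we also change one entry $u\ne s,t$ to its final value, and in the last step we change nothing else. Therefore
\begin{equation}\label{eq:big}
\mu_t\prec\mu(x)\qquad\text{whenever } x_s=x_t=1.
\end{equation}

A square of the unit box lying in $\{y_s=0\}$ is also a square of the box of $0$ and $\one-\frac12e_s$, and similarly for $t$. So (i) and Lemma~\ref{lem:squares} show that
\begin{equation}\label{eq:small}
\rho\preceq\mu_t\qquad\text{for every relation $\rho$ on the unit box with no marked word}.
\end{equation}

For $\tau\in\{0,1\}^{n-2}$, let $D(\tau)$ be the square of the unit box with directions $s,t$ and with entries $\tau$ in the other slots. It involves exactly one marked word, with coefficient $1$, and each marked word occurs in exactly one $D(\tau)$. Hence $\sigma$ is an integer combination of the $D(\tau)$ plus a relation with no marked word. Since $\mu_t\prec\mu(\one)$, it follows from~\eqref{eq:small} that $D(\tau^*)\approx\sigma$ for some $\tau^*$.

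Given any $\tau$, translate the slots other than $s,t$ by $\tau-\tau^*$. This takes $D(\tau^*)$ to $D(\tau)$, and takes $\sigma$ to some $\sigma(p,x)$ with $x_s=x_t=1$. By invariance, $D(\tau)$ has the same sign $\eps$ as $D(\tau^*)$ and has magnitude $\mu(x)$. So $\mu_t\prec D(\tau)$ by~\eqref{eq:big}. Finally, a relation as in the theorem has the form $D(\tau)+\rho$ where $\rho$ has no marked word. By~\eqref{eq:small} we have $\rho\prec D(\tau)$, and so the sign of the sum is $\eps$.
\end{proof}

\section{Unbounded Gr\"obner Degrees}\label{sec:degree}

It remains to find a poset which exploits the two dominant slots. Let $R_m$ be generated by three chains
\[
a_1<\dots<a_m,\qquad b_1<\dots<b_m,\qquad c_1<\dots<c_m,
\]
together with $a_l<b_{l+1}$, $b_l<c_{l+1}$, and $a_l<c_{l+1}$ for $1\le l<m$. An order ideal is determined by the numbers $(i,j,k)$ of elements it takes from the three chains. The triples which occur are those in $\{0,\dots,m\}^3$ with
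\begin{equation}\label{eq:ideals}
j\le i+1,\qquad k\le j+1,\qquad k\le i+1.
\end{equation}

Let $\mathcal F$ be the fiber of the chain $\sum_{l=0}^m[l,l,l]$. A monomial of degree $m+1$ is in $\mathcal F$ exactly when each of $i$, $j$, and $k$ takes every value $0,\dots,m$ once among its factors. In particular, just one factor contains $a_m$, and just one omits $c_1$. Call the monomial \emph{pinned} if these are the same factor.

\begin{lemma}\label{lem:pinned}
The pinned monomials of $\mathcal F$ are
\[
N_r=[m,r,0]+\sum_{k=1}^{r}[k-1,k-1,k]+\sum_{k=r+1}^m[k-1,k,k],\qquad 0\le r\le m.
\]
For $r\ne r'$, exactly $|r-r'|+1$ factors of $N_r$ do not occur in $N_{r'}$.
\end{lemma}

\begin{proof}
Each $N_r$ satisfies~\eqref{eq:ideals} and is a pinned element of $\mathcal F$. Conversely, a pinned monomial has a factor $(m,r,0)$ for some $r$. Among the other factors, $i$ takes the values $0,\dots,m-1$ and $k$ takes the values $1,\dots,m$. As $k\le i+1$ for each of them and the two sides have the same sum, we always have $i=k-1$. Then~\eqref{eq:ideals} forces $j\in\{k-1,k\}$.

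These values of $j$ must be $0,\dots,m$ with $r$ omitted. Working upward from $0$ shows that $j=k-1$ for $k\le r$, and working downward from $m$ shows that $j=k$ for $k>r$. The last statement can be read off from the formula.
\end{proof}

For example, when $m=2$ the pinned monomials are
\begin{align*}
N_0&=[2,0,0]+[0,1,1]+[1,2,2],\\
N_1&=[2,1,0]+[0,0,1]+[1,2,2],\\
N_2&=[2,2,0]+[0,0,1]+[1,1,2].
\end{align*}
The first factor collects the elements $b_1,b_2$ one at a time, each from a different factor. We will arrange that the pinned monomials come first in $\mathcal F$, and that this path climbs for half its length and then descends.

\begin{prop}\label{prop:fail}
Let $d\ge1$ and $m=2d$. For every invariant order on $\Lambda_{3m}$, there is an encoding of $R_m$ for which the induced order does not have degree at most $d$.
\end{prop}

\begin{proof}
Take $s,t,\alpha,\beta,\eps$ from Theorem~\ref{thm:dominant}. Put $a_m$ in slot $s$ and $c_1$ in slot $t$, and assign the other elements to the other slots arbitrarily. Note that the difference of two monomials of $\mathcal F$ is a relation on the unit box.

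If $\eps$ is positive, choose the digits for $a_m$ and $c_1$ so that an ideal is marked when it contains both elements. Then an unpinned monomial of $\mathcal F$ has exactly one marked factor, and a pinned one has none. If $\eps$ is negative, choose them so that an ideal is marked when it contains $a_m$ but not $c_1$. Then a pinned monomial has exactly one marked factor, and an unpinned one has none. In either case Theorem~\ref{thm:dominant} shows that
\begin{equation}\label{eq:pin}
\text{every pinned monomial of $\mathcal F$ is less than every unpinned one,}
\end{equation}
however the remaining digits are chosen.

Fix the digits for the other $a_l$ and $c_l$ in any way. For $1\le r\le m$ we have
\[
N_r-N_{r-1}=\bigl([m,r,0]-[m,r-1,0]\bigr)-\bigl([r-1,r,r]-[r-1,r-1,r]\bigr).
\]
For each $l\ne r$, these four words have a common entry in the slot of $b_l$. So, by invariance, the sign of $N_r-N_{r-1}$ does not depend on the digits chosen for $b_l$. On the other hand, interchanging the two digits for $b_r$ negates this nonzero element of $\Lambda_{3m}$. We may therefore prescribe all $m$ signs independently, and we arrange that
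\begin{equation}\label{eq:peak}
N_0<N_1<\dots<N_d>N_{d+1}>\dots>N_{2d}.
\end{equation}

Suppose $N_0$ has a nonstandard divisor of degree at most $d$. Replacing this divisor by a smaller monomial in its fiber gives some $N'\in\mathcal F$ with $N'<N_0$, obtained by changing at most $d$ factors. By~\eqref{eq:pin} the monomial $N'$ is pinned. By Lemma~\ref{lem:pinned} we then have $N'=N_r$ with $1\le r\le d-1$, which contradicts~\eqref{eq:peak}. The same argument applies to $N_{2d}$, with $d+1\le r\le 2d-1$.

So neither $N_0$ nor $N_{2d}$ has a nonstandard divisor of degree at most $d$. But they are distinct elements of one fiber, so at least one of them is nonstandard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that, for some $d\ge1$, every polytope of type $\rX$ has a monomial order of degree at most $d$. By Propositions~\ref{prop:universal} and~\ref{prop:invariant}, there is an invariant order on $\Lambda_{6d}$ inducing an order of degree at most $d$ for every encoding of $R_{2d}$. This contradicts Proposition~\ref{prop:fail}.
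\end{proof}

\begin{remark}
In type $\rB$ the obstruction disappears after one dilation. The hyperplanes $x_i\in\ZZ$ and $x_i\pm x_j\in2\ZZ$ form a familiar affine reflection arrangement. It cuts each unit cube into the $N!$ unimodular simplices given by the maximal chains of a Boolean lattice, where every coordinate is directed from its even value to its odd value. If $P$ has type $\rB$, then the facets of $2P$ lie in these hyperplanes, so the arrangement triangulates $2P$. A subdivision by hyperplanes is regular. It is also flag, since a set of vertices spans a simplex exactly when no two of them are strictly separated by a hyperplane. So $2P$ has a quadratic triangulation, even though the Gr\"obner degree of $P$ can be arbitrarily large.
\end{remark}

We close with two questions suggested by the proofs. Part (a) applies to all triangulations, but part (b) uses the additivity of a monomial order. Also, both parts rely on faces which are not simple polytopes.

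\begin{question}
Is there a constant $d$ such that every polytope of type $\rB$ has a unimodular triangulation, not necessarily regular, whose minimal nonfaces have at most $d$ vertices?
\end{question}

\begin{question}
Does every simple polytope of type $\rB$ have a quadratic triangulation?
\end{question}

\end{document}
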